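# The inverse participation ratio in a finite one-dimensional disordered sample beyond the fast-phase limit.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The law of an eigenfunction in a 1D white-noise potential transforms explicitly under reparametrizations of its cumulative mass. This gives an exact Laplace transform, at any energy, disorder and sample length, for a functional that reduces to the inverse participation ratio $\mu$ at weak disorder. For $\mu$ itself it gives the first correction to the universal distribution, and a single elementary integral for samples of finite length.

## 1. Introduction.

The inverse participation ratio $\mu=\int\psi^4dx$ of a localized state fluctuates as strongly as its mean, so its whole distribution is of interest. For quasi-1D systems Fyodorov and Mirlin found the mean at any length [1] and the distribution at infinite length [2]; for review see [3]. Kolokolov [4] met the same law in a strictly 1D white-noise potential and expressed its finite-length version through multiple integrals of Whittaker functions. The Brownian envelope behind these formulas was later established rigorously by Rifkind and Virág [5] and by Dumaz and Labbé [6, 7]. Fyodorov [8] recently obtained the finite-length statistics of the boundary derivative of an eigenfunction.

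All these explicit laws are leading-order results, in which the fast phase of the wave function is averaged out. At fixed energy and disorder the eigenfunctions are described in [7] by two matched diffusions. I know of no explicit version of the law of [4] in that regime, and of no correction to it. The present paper gives both.

Consider
$$\hat H=-\frac{d^2}{dx^2}+U(x),\qquad U\,dx=\sqrt D\,dB, \tag{1}$$
on $(0,\ell)$ with Dirichlet conditions. Here $B$ is a Brownian motion, $\langle\cdot\rangle$ is its average, and stochastic integrals are Itô integrals. For a real normalized eigenfunction $\psi$ of energy $E$ put $b_0=\psi'(0)^2$, $b_1=\psi'(\ell)^2$ and
$$\mu=\int\psi^4dx,\qquad X=\int(E\psi^4+5\psi^2\psi'^2)\,dx,\qquad I=\int\psi^8dx. \tag{2}$$
The Schrödinger equation gives
$$X=\tfrac83E\mu-\tfrac53R,\qquad R=E\mu-3\int\psi^2\psi'^2dx=\int U\psi^4dx. \tag{3}$$

I use two sums over states, one at fixed length and one at fixed energy:
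$$\mathcal M[F]=\Big\langle\sum_n w(E_n)F(\psi_n)\Big\rangle, \tag{4a}$$
$$\mathcal M[F]=\int d\ell'\,w(\ell')\Big\langle\sum_n\delta\big(E-E_n(\ell')\big)F(\psi_n)\Big\rangle. \tag{4b}$$
In both, $w$ is the indicator of a bounded interval, and $\overline F=\mathcal M[F]/\mathcal M[1]$. In (4b) the interval is $(\ell,\ell+\Delta)$. A spread $\Delta$ of many wavelengths removes the oscillations of the density of states, as phase averaging does in [4]. For $s=\theta^2\ge0$ define
$$\mathcal P(s)=\overline{e^{-8Es\mu/3D}},\qquad \mathcal Q(s)=\overline{e^{-S}},\qquad S=\frac{sX}{D}+\frac{s^2I}{2D}. \tag{5}$$
The fast-phase limit is $\varepsilon=D/E^{3/2}\to0$. The terms $R$ and $I$ are negligible there, and $\mathcal Q$ turns into $\mathcal P$. There are three results.

**(i)** For either average, all real energies, and all $D$ and $\ell$,
$$\mathcal Q(s)=\frac{\theta^2}{\sinh^2\theta}\int_{-\infty}^{\infty}p\big(\operatorname{arccosh}(\cosh\theta\cosh y)\big)\,dy, \tag{6}$$
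where $p$ is the probability density of $y=\frac12\ln(b_1/b_0)$. In (4a), $\mathcal Q(s)\to\theta^2/\sinh^2\theta$ as $\ell\to\infty$, for every energy window.

**(ii)** Use (4b) with $E>0$ and $\varepsilon\le1$, and let $\ell,\Delta\to\infty$ with $\Delta/\ell\to0$. Every limit point of $\mathcal P(s)$ equals
$$\frac{\theta^2}{\sinh^2\theta}\left[1+\frac{35\,\varepsilon^2}{1152}\left(24\,\theta\coth\theta+15\,\frac{\theta\coth\theta-1}{\sinh^2\theta}-29\right)\right]+O(\varepsilon^3), \tag{7}$$
with an error constant depending only on $s$.

**(iii)** Use (4b), and let $\varepsilon\to0$ with $D\ell/8E\to t\in(0,\infty)$, $\sqrt E\Delta\to\infty$ and $\Delta/\ell\to0$. Then
$$\mathcal P(s)\to\frac{\theta^2}{\sinh^2\theta}\sqrt{\frac{2}{\pi t^3}}\;e^{-t/2}\int_\theta^\infty e^{-y^2/2t}\sinh y\,\operatorname{arccosh}\frac{\cosh y}{\cosh\theta}\,dy. \tag{8}$$

Formulas (6) and (7) are the main new results. Formula (8) is a simpler form, with proof, of the law studied in [4]. For $\varepsilon$ of order one the exact statement concerns $\mathcal Q$; I have no closed form for the law of $\mu$ alone there.

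The method is a change of variables involving the Schwarzian derivative. Such formulas go back to Shavgulidze for exponentials of Brownian motion, and maps of constant Schwarzian are used to evaluate integrals in [9, 10]. The conditional Laplace transform of Alili, Matsumoto and Shiraishi ([11], Theorem 8.1) is a Brownian counterpart of (6). The Möbius case of the transformation below is the classical double commutation [12], and invariance under it of white noise with a marked eigenvalue, on the line, appears in [13]. The new point is that the exact eigenfunctions of (1) obey such a formula for all reparametrizations.

Let $\varphi$ solve $\hat H\varphi=E\varphi$ on the half-line with $\varphi(0)=0$, $\varphi'(0)=1$, and let $m(x)=\int_0^x\varphi^2$ be its mass. I use two standard facts [14]:

- The zeros $x_n$ of $\varphi$ form a renewal process. Its rate $N(E)>0$ is strictly increasing in $E$.
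- Almost surely $x^{-1}\ln m(x)\to2\gamma$, where $\gamma>0$ is the Lyapunov exponent.

## 2. Reparametrizations of the mass of a wave function.

Put $M_n=m(x_n)$. The function $\psi=\varphi/\sqrt{M_n}$ is the $n$-th eigenfunction on $(0,x_n)$. With a dot for $\partial_E$ we have $(\dot\varphi\varphi'-\varphi\dot\varphi')'=\varphi^2$, so $dx_n/dE=-M_n/\varphi'(x_n)^2=-1/b_1$. Hence (4b) is
$$\mathcal M[F]=\Big\langle\sum_n w(x_n)\,b_1^{-1}F\big(\varphi/\sqrt{M_n}\big)\Big\rangle. \tag{9}$$
This defines the $\delta$-function for every $E$. The sum is finite, since on bounded intervals the transfer matrix and the number of zeros have all moments.

Let $f$ be a smooth increasing diffeomorphism of $[0,1]$. Extend it to a diffeomorphism of $[0,\infty)$ that is linear near infinity. Define
$$T_f\varphi=\sqrt{f'(m)}\;\varphi,\qquad \kappa=\frac{f''}{2f'},\qquad \sigma=\kappa'-\kappa^2 .$$
Thus $2\sigma$ is the Schwarzian derivative of $f$. Primes on $f,\kappa,\sigma$ denote derivatives in $m$. The mass of $T_f\varphi$ is $f(m)$, so $T_fT_g=T_{f\circ g}$.

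For the moment allow any slope $\varphi'(0)=a>0$. The function $\chi=T_f\varphi$ has the same zeros as $\varphi$. Differentiating twice shows that it solves the Schrödinger equation at the same energy in the potential $U+V$, where
$$V=(\kappa'+\kappa^2)\varphi^4+4\kappa\varphi\varphi'. \tag{10}$$
The shift $V$ depends only on the past. By Girsanov's theorem, $U+V$ is white noise under the weight
$$Z=\exp\Big[-\frac1D\int V\big(\sqrt D\,dB+\tfrac12V\,dx\big)\Big].$$
To see that $\langle Z\rangle=1$ on a bounded interval, stop when $|\varphi|+|\varphi'|$ reaches a large level. Under the stopped weight $\chi$ solves the original linear equation, which does not explode, and $\varphi=T_f^{-1}\chi$. So the weighted probability of stopping tends to zero as the level grows.

The exponent can be computed between the zeros $0$ and $x_n$. Substitute
$$\sqrt D\,\varphi\,dB=d\varphi'+E\varphi\,dx,\qquad \varphi'd\varphi'=\tfrac12d(\varphi'^2)-\tfrac D2\,dm,$$
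and integrate by parts. With $M=m(x_n)$, the integral in $Z$ consists of the following terms:

- the boundary term $2\kappa\varphi'^2\big|_0^{x_n}$;
- the Itô term $-2D\int\kappa\,dm=-D\ln[f'(M)/f'(0)]$;
- $E\varphi^4$, with coefficient $(\kappa'+\kappa^2)-2\kappa'=-\sigma$;
- $\varphi^2\varphi'^2$, with coefficient $-3(\kappa'+\kappa^2)-2\kappa'+8\kappa^2=-5\sigma$;
- $\varphi^5\varphi'$, with coefficient $4\kappa(\kappa'+\kappa^2)-(\kappa'+\kappa^2)'=-\sigma'+4\kappa^3$;
- $\varphi^8$, with coefficient $\frac12(\kappa'+\kappa^2)^2$.

One more integration by parts turns $4\kappa^3\varphi^5\varphi'$ into $-2\kappa^2\kappa'\varphi^8$. The coefficient of $\varphi^8$ then becomes $\sigma^2/2$. Therefore $Z=[f'(M)/f'(0)]\,e^{A_f(\varphi)/D}$, where
$$A_f(\varphi)=-2\kappa\varphi'^2\Big|_0^{x_n}+\int_0^{x_n}\Big[\sigma\,(E\varphi^4+5\varphi^2\varphi'^2)+\sigma'\varphi^5\varphi'-\tfrac12\sigma^2\varphi^8\Big]dx. \tag{11}$$

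Next integrate over the slope with the measure $da/a$, which is invariant under $a\to\sqrt{f'(0)}\,a$. The total mass $M$ is then distributed as $dM/2M$, independently of the normalized function $\psi$. Under $T_f$ the weight $1/b_1=M/\varphi'(x_n)^2$ in (9) is multiplied by $f(M)/[Mf'(M)]$. The function $\psi$ goes to $T_{f_M}\psi$, where $f_M(u)=f(Mu)/f(M)$, and $A_f(\varphi)=A_{f_M}(\psi)$. So for test functions $G$ and $\omega$,
$$\int\frac{dM}{M}\,\omega(M)\,\mathcal M[G]=\int\frac{dM}{M}\,\omega(f(M))\,\frac{f(M)}{Mf'(0)}\,\mathcal M\big[G(T_{f_M}\psi)\,e^{A_{f_M}(\psi)/D}\big].$$

Take $G$ bounded, continuous and supported in a bounded subset of $C^1$. By (11) the last average is continuous in $M$, so $\omega$ may be concentrated at $M=1$. We obtain
$$\mathcal M[G]=\frac{1}{f'(0)f'(1)}\,\mathcal M\big[G(T_f\psi)\,e^{A_f(\psi)/D}\big]. \tag{12}$$
This is an equality of measures, so it extends to all measurable $G\ge0$.

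The argument applies to each $n$ separately and to any weight $w$. Integrate (12) over $E$ against a continuous function of compact support. This gives the fixed-length identity averaged over $\ell$. For $G$ as above both sides are continuous in $\ell$, so (12) holds for (4a) as well.

Two families of maps will be needed. The first is
$$f_\theta(u)=\frac12+\frac{\tanh\theta(u-\frac12)}{2\tanh(\theta/2)} .$$
It has $\sigma=-\theta^2$, $\kappa(0)=-\kappa(1)=\theta\tanh(\theta/2)$ and $f_\theta'(0)=f_\theta'(1)=\theta/\sinh\theta$. Hence
$$A_{f_\theta}=2\theta\tanh(\theta/2)\,(b_0+b_1)-DS,$$
and $T_{f_\theta}$ multiplies $b_0$ and $b_1$ by $\theta/\sinh\theta$. Choosing $G$ so as to cancel the boundary term, we get
$$\overline{F(\psi)\,e^{-S}}=\frac{\theta^2}{\sinh^2\theta}\;\overline{F(T_{f_\theta}^{-1}\psi)\,e^{-2(\cosh\theta-1)(b_0+b_1)/D}}. \tag{13}$$

The second family consists of the Möbius maps $u\mapsto ru/(1+(r-1)u)$, $r>0$, for which $\sigma=0$. The corresponding transformation $T_r$ sends $(b_0,b_1)$ to $(rb_0,b_1/r)$, and (12) becomes
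$$\mathcal M[G]=\mathcal M\Big[G(T_r\psi)\,e^{-2[(r-1)b_0+(1/r-1)b_1]/D}\Big]. \tag{14}$$

## 3. The distribution of $\mu$ in the infinite sample limit.

I begin with $\mathcal Q$ and the average (4a). The sum $\sum_n\psi_n'(0)^2/(1+E_n^2)$ is the imaginary part of the Weyl function at the point $i$. For $\ell\ge1$ that function lies in the Weyl disc of the interval $(0,1)$. So the number of levels in the window with $b_0$ above a fixed positive threshold stays bounded as $\ell\to\infty$, almost surely.

The total number of levels in the window, divided by $\ell$, converges in $L^1$ to a positive constant by the renewal theorem. Thus $b_0\to0$ in probability, and so does $b_1$ by reflection. Then (13) with $F=1$ gives
$$\lim_{\ell\to\infty}\mathcal Q(s)=\frac{\theta^2}{\sinh^2\theta} \tag{15}$$
at every energy and every disorder strength. This is the function found in [2, 4] at weak disorder.

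Now turn to $\mu$ and the average (4b). Rescale $x$ so that $E=1$ and $D=\varepsilon$. Put
$$\eta=S-\frac{8s\mu}{3\varepsilon}=-\frac{5s}{3\varepsilon}R+\frac{s^2}{2\varepsilon}I. \tag{16}$$
Since $X\ge\mu$, we have $0\le S-\eta\le\frac83S$, and so $|\eta|\le\frac53S$. Taylor's formula gives
$$\Big|\mathcal P(s)-\overline{e^{-S}\big(1+\eta+\tfrac12\eta^2\big)}\Big|\le C\,\overline{\min(1,|\eta|^3)}. \tag{17}$$
The factor $e^{-S}$ will be removed by (13). What remains is to find the moments of $\eta$.

**Reduction to the initial value problem.** Insert
$$1=\int_1^\infty dr\,\frac{2b_1}{\varepsilon}\,e^{-2(r-1)b_1/\varepsilon}$$
into $\mathcal M[F]$ and apply (14) for each $r$. The result is
$$\mathcal M[F]=\frac2\varepsilon\int_1^\infty\frac{dr}{r}\,\mathcal M\big[b_1F(T_r\psi)\,e^{-2(r-1)b_0/\varepsilon}\big].$$
The factor $b_1$ cancels the weight in (9), where $b_0=1/M_n$. The substitution $r=1+\lambda M_n$ gives
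$$\mathcal M[F]=\frac2\varepsilon\int_0^\infty\frac{d\lambda}{\lambda}\,e^{-2\lambda/\varepsilon}\Big\langle\sum_nw(x_n)\frac{\lambda M_n}{1+\lambda M_n}F(\Psi_{\lambda,n})\Big\rangle. \tag{18}$$
Here $\Psi_{\lambda,n}$ is the function $T_{f_*}\varphi_\lambda$, cut at $x_n$ and normalized, with $\varphi_\lambda=\sqrt\lambda\,\varphi$ and $f_*(m)=m/(1+m)$.

The number of zeros in the window, divided by $\Delta$, tends to $N(E)$ in $L^2$. Also $\ell^{-1}\ln^+M_n\to2\gamma$ in $L^2$, uniformly over the window. Uniform integrability here follows from the bounded coefficients of the equation for $\ln(\varphi^2+\varphi'^2)$, see (26) below. Finally,
$$\int_0^\infty\frac{d\lambda}{\lambda}\Big|e^{-2\lambda/\varepsilon}\frac{\lambda M}{1+\lambda M}-\mathbf 1_{\{e^{-2\gamma\ell}<\lambda<1\}}\Big|\le C(\varepsilon)+|\ln^+M-2\gamma\ell| .$$
Hence the normalized weight in (18) is asymptotic, in total variation, to a product measure: the noise has its original law and $-\ln\lambda$ is uniform on $(0,2\gamma\ell)$.

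In particular $\lambda\to0$ and $\lambda M_n\to\infty$ in probability, so $b_0=\lambda+1/M_n\to0$. Moreover $\mathcal M[1]$ is of order $\ell\Delta$, while $\mathcal M[b_1]$ is of order $\Delta$ by (9). So $b_1\to0$ as well.

**Moments.** Write $\varphi$ for $\varphi_\lambda$, with $\lambda\le\varepsilon$, and use its mass $m$ as time. The quantity $Q=\varphi^2+\varphi'^2$ starts from $\lambda$ and obeys $dQ=\varepsilon\,dm+2\sqrt\varepsilon\,\varphi\varphi'dB$. By Itô's formula and induction on $j$,
$$\frac{d\langle Q^j\rangle}{dm}=\varepsilon\big\langle jQ^{j-1}+2j(j-1)\varphi'^2Q^{j-2}\big\rangle,\qquad \langle Q^j\rangle\le C_j(\lambda+\varepsilon m)^j. \tag{19}$$

Apply Itô's formula also to $\varphi^{2i+1}\varphi'Q^{j-i}$, with $1\le i\le j$. By (19), the endpoint terms and the second-derivative term are $O((\lambda+\varepsilon m)^{j+1})$. Thus
$$\int_0^m\big\langle(2i+1)\varphi^{2i-2}Q^{j-i+1}-(2i+2)\varphi^{2i}Q^{j-i}\big\rangle\,dm'=O\big((\lambda+\varepsilon m)^{j+1}\big). \tag{20}$$

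Let $\lambda\to0$. The case $i=1$ of (20) lets us replace $\varphi'^2$ by $Q/4$ in (19), with relative error $O(\varepsilon)$. To this accuracy,
$$\langle Q\rangle=\varepsilon m,\qquad\langle Q^2\rangle=\tfrac32\varepsilon^2m^2,\qquad\langle Q^3\rangle=3\varepsilon^3m^3 .$$
The cases $j=3$, $i=3,2,1$ replace $\varphi^6$ by $\frac78\cdot\frac56\cdot\frac34\,Q^3$. Therefore
$$\limsup_{\lambda\to0}\Big|\int_0^m\langle\varphi^6\rangle\,dm'-\frac{c\,m^4}{4}\Big|\le C\varepsilon^4m^4,\qquad c=\frac{105}{64}\,\varepsilon^3. \tag{21}$$

**Passage to the limit.** Fix a diffeomorphism $f$ of $[0,1]$ and put $g=f\circ f_*$. From now on $\kappa$ is built from $g$. We have $g'=O((1+m)^{-2})$ and $\kappa^{(j)}=O((1+m)^{-1-j})$.

By (19), the quantities $\mu,X,I$ of $\chi=T_g\varphi_\lambda$ are integrals over $m$ of functions with mean $O((1+m)^{-3})$, uniformly in $\lambda\le\varepsilon$. Cutting at $x_n$ and normalizing restricts these integrals to $m<\lambda M_n$ and multiplies $f_*$ by $1+1/(\lambda M_n)$. This changes them by an amount that tends to zero in probability. So for any bounded continuous function $F$ of $(\mu,X,I)$,
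$$\overline{F(T_f\psi)}=\frac{1}{2\gamma\ell}\int_{e^{-2\gamma\ell}}^1\frac{d\lambda}{\lambda}\,\big\langle F(T_g\varphi_\lambda)\big\rangle+o(1). \tag{22}$$

The function $\chi$ solves the equation with potential $U+V$, so $R(\chi)=\int\chi^4(\sqrt\varepsilon\,dB+V\,dx)$. Insert (10), integrate by parts up to a zero, and let that zero go to infinity. This gives
$$R(\chi)=\mathcal N+\frac13\int_0^\infty g'^2(\kappa'-5\kappa^2)\,\varphi^6\,dm,\qquad I(\chi)=\int_0^\infty g'^4\varphi^6\,dm, \tag{23}$$
where $\mathcal N=\sqrt\varepsilon\int\chi^4dB$. The martingale term has $\langle\mathcal N\rangle=0$ and $\langle\mathcal N^2\rangle=\varepsilon\langle I\rangle$.

By (19) and Minkowski's inequality, both $dm$-integrals in (23) are $O(\varepsilon^3)$ in every $L^k$. By Burkholder's inequality, $\mathcal N=O(\varepsilon^2)$ in every $L^k$. Hence $\eta(\chi)=O(\varepsilon)$ in every $L^k$.

Taking $f$ to be the identity in (22) shows that the right side of (17) is asymptotically $O(\varepsilon^3)$. For the left side use (13), then (22) with $f=f_\theta^{-1}$. The unbounded functions $\eta$ and $\eta^2$ are admitted by truncation. On the left of (13) the truncation error is controlled by $e^{-S}\le e^{-3|\eta|/5}$, and on the right of (22) by the moment bounds just proved.

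It remains to compute $\langle\eta+\eta^2/2\rangle$ for $\chi$. Use (16) and (23). After an integration by parts in $m$, (21) replaces $\langle\varphi^6\rangle$ by $cm^3$. Up to $O(\varepsilon^3)$ the result is
$$\frac c\varepsilon\left[-\frac{5s}{9}\int_0^\infty g'^2(\kappa'-5\kappa^2)\,m^3dm+\Big(\frac12+\frac{25}{18}\Big)s^2\int_0^\infty g'^4m^3dm\right].$$

In the variable $u=g(m)$ put $\alpha=\theta u$ and $\beta=\theta(1-u)$. Then
$$m=\frac{\sinh\alpha}{\sinh\beta},\qquad mg'=\frac{\sinh\alpha\sinh\beta}{\theta\sinh\theta},\qquad\kappa=-\theta g'\coth\beta,\qquad\kappa'-\kappa^2=\theta^2g'^2 .$$
The square bracket becomes
$$\frac{1}{\sinh^3\theta}\int_0^\theta\sinh^3\alpha\,\sinh^3\beta\,\Big(\frac43+\frac{20}{9}\coth^2\beta\Big)d\alpha=\frac{32J_1+20J_2}{9\sinh^3\theta},$$
where
$$J_1=\int_0^\theta\sinh^3\alpha\sinh^3\beta\,d\alpha=\tfrac18\Big[\theta\cosh\theta\big(\sinh^2\theta+\tfrac52\big)-\tfrac52\sinh\theta-\tfrac{11}{6}\sinh^3\theta\Big],$$
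$$J_2=\int_0^\theta\sinh^3\alpha\sinh\beta\,d\alpha=\tfrac18\sinh^3\theta-\tfrac38(\theta\cosh\theta-\sinh\theta).$$
So the bracket equals
$$\frac1{54}\left(24\,\theta\coth\theta+15\,\frac{\theta\coth\theta-1}{\sinh^2\theta}-29\right).$$
Multiplying by $c/\varepsilon=105\varepsilon^2/64$ proves (7).

There is no term of order $\varepsilon$ in (7). The correction is $35\varepsilon^2s/192$ at small $s$ and grows like $\sqrt s$ at large $s$. A change in the unit of $\mu$ would give a correction proportional to $\theta\coth\theta-1$, so (7) cannot be absorbed into the localization length. The shape of the distribution changes at order $D^2/E^3$.

## 4. The distribution of $\mu$ for finite samples.

Return to arbitrary $E$, $D$ and $\ell$, and write
$$b_0=\tfrac D4\,qe^{-y},\qquad b_1=\tfrac D4\,qe^{y}.$$
Then $2(b_0+b_1)/D=q\cosh y$. The map $T_r$ keeps $q$ fixed and shifts $y$ by $-\ln r$. Equation (14) says that the law of $(q,y)$, multiplied by $e^{q\cosh y}$, is invariant under all such shifts. So this law has the form $e^{-q\cosh y}\,\varrho(dq)\,dy$ for some measure $\varrho$, and
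$$p(y)=\int e^{-q\cosh y}\varrho(dq).$$
With $F=1$, formula (13) reads
$$\mathcal Q(s)=\frac{\theta^2}{\sinh^2\theta}\int dy\int\varrho(dq)\,e^{-q\cosh\theta\cosh y}.$$
This is (6). Together with (15) it proves (i).

For the average (4b), $p$ can be eliminated in favour of the initial value problem. By Fubini's theorem the integral in (6) equals
$$2\int_\theta^\infty\big(-p'(y)\big)\operatorname{arccosh}\frac{\cosh y}{\cosh\theta}\,dy .$$
Also $-p'(y)=\sinh y\int qe^{-q\cosh y}\varrho(dq)$. This is $(2/D)(1-e^{-2y})$ times the density of $y$ weighted with $b_1$, and that weight cancels $b_1^{-1}$ in (9). With $y_n=\ln|\varphi'(x_n)|$ we obtain
$$\mathcal Q(s)=\frac{\theta^2}{\sinh^2\theta}\,\frac{W(\theta)}{W(0)},\qquad W(\theta)=\Big\langle\sum_nw(x_n)K_\theta(y_n)\Big\rangle,\qquad\mathcal M[1]=\frac{4W(0)}{D}, \tag{24}$$
where
$$K_\theta(y)=(1-e^{-2y})\operatorname{arccosh}\frac{\cosh y}{\cosh\theta}\quad\text{for }y>\theta,\qquad K_\theta(y)=0\quad\text{otherwise}. \tag{25}$$
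These formulas are still exact. The eigenvalue problem has disappeared from them, and by the strong Markov property $(x_n,y_n)$ is a random walk with independent steps.

Now take the limit described in (iii), again with $E=1$ and $D=\varepsilon$. Put $\varphi=\sqrt Q\sin\vartheta$ and $\varphi'=\sqrt Q\cos\vartheta$, with $Q(0)=1$. Then
$$\begin{aligned}d\vartheta&=dx-\sqrt\varepsilon\sin^2\vartheta\,dB+\varepsilon\sin^3\vartheta\cos\vartheta\,dx,\\ d\ln Q&=\sqrt\varepsilon\sin2\vartheta\,dB+\varepsilon\big(\sin^2\vartheta-\tfrac12\sin^22\vartheta\big)dx.\end{aligned} \tag{26}$$
Consider a smooth periodic function of $\vartheta$ with zero mean. Itô's formula for its primitive shows that its integral over $(0,\ell)$ is bounded in every $L^k$, because $\varepsilon\ell$ is bounded. This and (26) have the following consequences:

- By the martingale central limit theorem, $\frac12\ln Q(\ell)$ tends in law to a Gaussian variable of mean $t$ and variance $t$.
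- All $y_n$ in the window differ from $\frac12\ln Q(\ell)$ by $o(1)$ in probability, since $\varepsilon\Delta\to0$.
- The number of zeros in the window, divided by $\Delta$, tends to $1/\pi$ in every $L^k$.
- The suprema of $Q$ and $1/Q$ over $(0,2\ell)$ have bounded moments.
- $\varepsilon m(\ell)$ is bounded away from zero in probability, since $m(\ell)\ge\inf Q\int_0^\ell\sin^2\vartheta\,dx$.

The function $K_\theta$ is continuous and grows linearly. Hence
$$\frac{\pi W(\theta)}{\Delta}\to\int K_\theta(y)\,\frac{e^{-(y-t)^2/2t}}{\sqrt{2\pi t}}\,dy, \tag{27}$$
and for $\theta=0$ the right side equals $t$. By (24), $\mathcal Q(s)$ tends to the right side of (8).

It remains to replace $\mathcal Q$ by $\mathcal P$. We have $|\mathcal P-\mathcal Q|\le\overline{\min(1,|\eta|)}$. In the representation (9),
$$R=M_n^{-2}\sqrt\varepsilon\int_0^{x_n}\varphi^4dB,\qquad I\le2\ell\,M_n^{-4}\sup Q^4 .$$
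By Doob's inequality and the last two consequences above, $R=O(\varepsilon^2)$ and $I=O(\varepsilon^3)$ in probability, uniformly over the window. So $\eta\to0$. The weight satisfies $\varepsilon/b_1\le2\varepsilon\ell\sup Q/\inf Q$, which has bounded moments, and $\varepsilon\mathcal M[1]/\Delta\to4t/\pi$. Therefore $\mathcal P-\mathcal Q\to0$, which proves (8).

Two checks connect (8) with earlier work. First, its derivative at $s=0$ gives the mean $D/8E+3/2\ell$ for $\mu$. This is a sum of a localized and a ballistic term, which is the form of the scaling law of [1].

Second, $|K_\theta(y)-y+\ln\cosh\theta|\le C(\theta)e^{-y}$ for all $y$. So for large $t$, by (27), the right side of (8) equals
$$\frac{\theta^2}{\sinh^2\theta}\left(1-\frac{\ln\cosh\theta}{t}+O\big(t^{-1}e^{-t/2}\big)\right). \tag{28}$$
In the notation of [4], set $\theta=\sqrt{\alpha s}/2$ and $t=\alpha L/2$. The first two terms of (28) are then $\mathcal P_\infty+F_1/L$ of that paper, up to an overall factor 2 (the $\mathcal P_\infty$ printed there equals 2 at $s=0$). The Whittaker integrals of [4] are replaced by the single integral (8), and (6) extends that integral to all energies.
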